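# A short proof of the convergence of the stochastic Navier–Stokes equations to the primitive equations with relaxed hydrostatic assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Mémin and Moneyron proved that the regularised Navier–Stokes equations under location uncertainty approach the weakly hydrostatic primitive equations in a thin domain. Their bound on the mean square error is $O(\epsilon^2(1+\alpha^2))$, where $\epsilon$ is the aspect ratio and $\alpha$ is the amplitude of the noise in the vertical equation. We give a short proof of this theorem. On divergence-free fields, the filtered vertical noise acts as a bounded operator on the horizontal velocity. The two systems then differ only by the vertical acceleration, and one relative energy inequality gives the estimate. When $\alpha\epsilon\le1$, the bound improves to $O(\epsilon^2)$. A stability lemma in $H^1$ then gives convergence in probability, as well as the result for strong solutions on the torus.

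## 1 Introduction

The primitive equations describe flows in a thin layer by replacing the vertical momentum equation with the hydrostatic balance. Azérad and Guillén [3] obtained them as a weak limit of the Navier–Stokes equations. Li and Titi [13] showed that the error has the order of the aspect ratio, by a weak–strong comparison in the tradition of Serrin [16]. For strong solutions, Furukawa et al. [10] shortened the argument by treating the vertical acceleration as a force in the difference equation.

In the location uncertainty (LU) framework [14], the unresolved velocity appears as a transport noise. Debussche, Mémin and Moneyron [8] introduced a weakly hydrostatic model, which keeps a filtered version of this noise in the vertical equation. In [9] they proved that this model is the small aspect ratio limit of the corresponding Navier–Stokes system. We know of no other proof of that result.

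Our proof rests on two observations.

1. Up to a gradient, a vertical force $f$ equals the horizontal force $-\nabla_H\int_{-1}^z f$. The filter absorbs the derivative lost in this exchange. All terms containing $\alpha$ thus become operators of order zero on the horizontal velocity, uniformly for $\alpha\epsilon\le1$. They are the same in both systems.
2. The hydrostatic solution therefore solves the Navier–Stokes system up to a purely vertical residual. This residual is orthogonal to the noise operator, and it involves only the hydrostatic solution.

As a result, we compute no pressure and need no fourth moments of the weak solution. We use the weighted Leray projector only as a contraction. The main estimate of [9] is proved in Section 5.1.

The hydrostatic solution depends on $\epsilon$. Convergence in probability therefore requires the localising stopping times to be large uniformly in $\epsilon$, a point not discussed in [9]. We derive this from an $H^1$ stability lemma. The same lemma replaces both higher-order energy computations of [9].

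Several ingredients are borrowed. The weighted projector comes from [9, 10], the comparison scheme from [13], and the residual viewpoint from [10]. The anisotropic inequalities are of the type used in [6]. Stochastic relative energy arguments appear in [1, 4], and the exponential weight of Lemma 4.3 goes back to [15]. The cancellation between transport noise and its Itô correction is classical. For the use of its Lie structure near a boundary, see [11].

Sections 2 and 3 give the equations and the results, and Section 4 collects elementary estimates. Sections 5 to 7 contain the proofs.

## 2 Scaled Navier–Stokes equations and primitive equations

Write $X=(v,w,\theta)$ for the horizontal velocity, the vertical velocity and the tracer, and set $u=(v,w)$. We consider two geometries.

**(R) Rigid lid.** Here $\mathcal S=\mathcal S_H\times(-1,1)$, with $\mathcal S_H\subset\mathbb R^2$ smooth and bounded. The upper, bottom and lateral boundaries are $\Gamma_u,\Gamma_b,\Gamma_l$. With $\alpha_\theta\ge0$, we impose
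$$
\partial_zv=0,\ w=0\ \text{ on }\Gamma_u\cup\Gamma_b,\qquad v\cdot n=0,\ \partial_nv\times n=0\ \text{ on }\Gamma_l,\qquad \partial_n\theta+\alpha_\theta\mathbf 1_{\Gamma_u}\theta=0\ \text{ on }\partial\mathcal S .
$$

**(P) Periodic.** Here $\mathcal S=\mathbb T^2\times(\mathbb R/2\mathbb Z)$ and $\alpha_\theta=0$. Following the parity convention of [13], $v$ and the kernel $K$ below are even in $z$, while $w$ and $\theta$ are odd. Some such convention is needed for the hydrostatic pressure to be periodic. In the abstract formulation we keep only its consequence that $w$ has zero vertical mean.

The noise is $\sum_k\phi_k\,d\beta_k$, with independent Brownian motions $\beta_k$. The deterministic fields $\phi_k=(\phi_k^H(t,x,y),0)$ are divergence-free and tangent to the boundary, and they satisfy
$$
\sup_{t\le T}\sum_kc_k^2<\infty,\qquad c_k:=\|\phi_k\|_{H^4}.
$$
Thus $L_k=\phi_k\cdot\nabla$ is skew-symmetric, and the Itô–Stokes drift $u_s=\frac12\sum_kL_k\phi_k$ is bounded in $W^{1,\infty}$. The filter is $\mathcal Cf(x)=\int_{\mathcal S}K(x-x')f(x')\,dx'$, with $K\in H^3$.

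Let $0<\epsilon\le1$, $\alpha\ge0$ and $\eta\in\{0,\epsilon\}$. The system $(S_\eta)$ consists of $\nabla\cdot u=0$ and
$$
\begin{aligned}
&dv+\Big[(u-u_s)\cdot\nabla v-\Delta v-\tfrac12\sum_kL_k^2v\Big]dt+\sum_k(L_kv-\Delta\phi_k^H)\,d\beta_k+\nabla_Hdp=0,\\
&\eta^2\Big[dw+\big((u-u_s)\cdot\nabla w-\Delta w\big)dt\Big]
+\epsilon^2\sum_k\Big[\alpha\,\mathcal CL_kw\,d\beta_k-\tfrac{\alpha^2}2L_k\mathcal C^*\mathcal CL_kw\,dt\Big]+\partial_zdp+g\theta\,dt=0,\\
&d\theta+\Big[(u-u_s)\cdot\nabla\theta-\Delta\theta-\tfrac12\sum_kL_k^2\theta\Big]dt+\sum_kL_k\theta\,d\beta_k=0 .
\end{aligned}
$$
The constant part of the density has been absorbed in the pressure. In the notation of [9], $\alpha=\alpha_\sigma$, the system $(S_\epsilon)$ is $(\mathrm{rSNS}^\epsilon_{\alpha_\sigma})$, and $(S_0)$ is $(\mathrm{PE}^\epsilon_{\alpha_\sigma})$.

## 3 Abstract formulation of the problem

### 3.1 Function spaces

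We write $\|\cdot\|_s$ for the $H^s$ norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product. The components of a field $Z$ are $v_Z,w_Z,\theta_Z$. Set
$$
(X,Z)_\eta=(v,v_Z)+\eta^2(w,w_Z)+(\theta,\theta_Z),\qquad \|X\|_{s,\eta}^2=\|v\|_s^2+\eta^2\|w\|_s^2+\|\theta\|_s^2,
$$
$$
\mathcal E^s_\eta(X;t)=\sup_{[0,t]}\|X\|_{s,\eta}^2+\int_0^t\|X\|_{s+1,\eta}^2 .
$$
We also put $m(f)=\|f\|_1^{1/2}\|f\|_2^{1/2}$ and $m(X)=m\big((v,\theta)\big)$.

Let $\mathbb H$ be the space of $X\in L^2$ such that $u$ is divergence-free and tangent to the boundary. In case (P), tangency is replaced by $\bar w=0$, where the bar denotes the vertical mean. Let $\mathbb V=\mathbb H\cap H^1$, and let $P_\epsilon$ be the $(\cdot,\cdot)_\epsilon$-orthogonal projection onto $\mathbb H$.

In case (R), put $Jf=\int_{-1}^zf$. In case (P), let $Jf$ be the vertical primitive of $f-\bar f$ with zero vertical mean. On $\mathbb H$ we have $w=w(v):=-J\nabla_H\cdot v$. Since $u$ is orthogonal to $\nabla Jf$,
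$$
(f,w)=(Rf,v)\quad\text{for }f\in H^1,\ X\in\mathbb H,\qquad R:=-\nabla_HJ. \tag{3.1}
$$

For $\eta=0$ we identify $X$ with the pair $(v,\theta)$. Let $H$ be the space of $L^2$ pairs such that $\bar v$ is divergence-free and tangent to the boundary. The orthogonal projection $P_0$ onto $H$ subtracts from $v$ the gradient part of $\bar v$. It is bounded on $H^1$.

The operator $A=1-P_0\Delta$ is self-adjoint on $H$. Its domain $D(A)$ consists of the pairs in $H\cap H^2$ that satisfy the boundary conditions, and its graph norm is equivalent to the $H^2$ norm. Its form domain is $V=\{(v,\theta)\in H\cap H^1: v\cdot n=0\text{ on }\Gamma_l\}$. These facts are standard. They follow from two-dimensional elliptic theory after separating the variable $z$, which also shows that the eigenfunctions of $A$ are smooth up to the boundary.

The lift $(v,\theta)\mapsto(v,w(v),\theta)$ maps $V$ into $\mathbb H$ and $D(A)$ into $\mathbb V$. In case (P), each $P_\eta$ is a Fourier multiplier, and we use $A=1-\Delta$ for both values of $\eta$.

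### 3.2 Solutions

Put $T_kv=\mathcal CL_kw(v)$ and $h_k=(\Delta\phi_k^H,0,0)$. We test $(S_\eta)$ with $Z\in\mathbb V$ and use (3.1) to move the filtered noise and the buoyancy to the horizontal equation. This gives
$$
d(X,Z)_\eta+\big[a_\eta(X,Z)+(u\cdot\nabla X,Z)_\eta\big]dt=\sum_k(h_k-B_kX,Z)_\eta\,d\beta_k, \tag{3.2}
$$
where
$$
\begin{aligned}
B_kX&=\big(L_kv+\alpha\epsilon^2RT_kv,\ 0,\ L_k\theta\big),\\
a_\eta(X,Z)&=(\nabla X,\nabla Z)_\eta+\alpha_\theta(\theta,\theta_Z)_{L^2(\Gamma_u)}+\tfrac12\sum_k(L_kX,L_kZ)_0+\ell_\eta(X,Z),\\
\ell_\eta(X,Z)&=-(u_s\cdot\nabla X,Z)_\eta+g(R\theta,v_Z)+\tfrac{\alpha^2\epsilon^2}2\sum_k(T_kv,T_kv_Z).
\end{aligned}
$$
Notice that $B_k$ does not depend on $\eta$ and has no vertical component.

**Definition 1.** All solutions below are adapted, satisfy (3.2) for every $Z\in\mathbb V$, and start from the lift of a deterministic pair $(v_0,\theta_0)\in V$.

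1. A *strong solution* of $(S_0)$ has paths in $C([0,T];V)\cap L^2(0,T;D(A))$ for all $T$.
2. A *Leray–Hopf solution* $X_\epsilon$ of $(S_\epsilon)$ has paths in $C_w([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$ for all $T$. With $S_k=P_\epsilon(h_k-B_kX_\epsilon)$, it satisfies, almost surely for all $t$,
$$
\tfrac12\|X_\epsilon(t)\|_{0,\epsilon}^2+\int_0^ta_\epsilon(X_\epsilon,X_\epsilon)\le\tfrac12\|X_\epsilon(0)\|_{0,\epsilon}^2+\tfrac12\int_0^t\sum_k\|S_k\|_{0,\epsilon}^2+\sum_k\int_0^t(S_k,X_\epsilon)_\epsilon\,d\beta_k. \tag{3.3}
$$
3. In case (P), a *maximal strong solution* of $(S_\epsilon)$ with lifetime $\tau_\epsilon$ has paths in $C([0,\tau_\epsilon);\mathbb V)\cap L^2_{loc}([0,\tau_\epsilon);H^2)$. On $\{\tau_\epsilon<\infty\}$, the quantity $\mathcal E^1_\epsilon(X_\epsilon;t)$ tends to infinity as $t\uparrow\tau_\epsilon$.

Inequality (3.3) is Itô's energy balance with equality relaxed. It corresponds to the case $p=1$ of [9, Definition 1], written with the tracer and the full martingale term. Our test functions reach the boundary, so that (3.2) encodes the slip conditions.

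We take as given the same existence statements as [9], which draws them from [2, 7, 8]. The system $(S_\epsilon)$ has a Leray–Hopf solution on some stochastic basis. In case (P) it has a maximal strong solution for data in $\mathbb V$. For each $\alpha\ge0$, the system $(S_0)$ has a pathwise unique strong solution on any stochastic basis. These statements only supply the objects to be compared, and we use no estimate from those papers.

### 3.3 Main results

Let $X$ be the strong solution of $(S_0)$ on the stochastic basis of $X_\epsilon$, with the same initial data. As in [9], set
$$
\tau_\delta=\inf\Big\{t\ge0:\ \tfrac12\sup_{[0,t]}\|X\|_{1,0}^4+\int_0^tm(X)^4\ge\delta\Big\}.
$$
Constants may depend on $T$, the domain, the noise, $K$, $g$, $\alpha_\theta$ and the initial data. They never depend on $\epsilon$, on $\alpha$, or on the choice of solution.

**Theorem 1.** *In either geometry, let $X_\epsilon$ be a Leray–Hopf solution of $(S_\epsilon)$. For all $T,\delta>0$,*
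$$
\mathbb E\,\mathcal E^0_\epsilon(X_\epsilon-X;T\wedge\tau_\delta)\le C_\delta\,\epsilon^2\,\mathbb E\Big[1+\alpha^2+\int_0^{T\wedge\tau_\delta}\|v\|_2^2\,dt\Big]. \tag{3.4}
$$
*If $\alpha\epsilon\le1$, the left side is at most $C_\delta\epsilon^2$. If $\epsilon\to0$ and $\alpha=o(\epsilon^{-1})$, then*
$$
\lim_{\delta\to\infty}\limsup_{\epsilon\to0}\mathbb P(\tau_\delta\le T)=0, \tag{3.5}
$$
*and $\mathcal E^0_\epsilon(X_\epsilon-X;T)\to0$ in probability.*

This contains [9, Theorem 1], whose right side has the larger integrand $\|v\|_1^4+(1+\|v\|_1^2)\|v\|_2^2$. The proof applies to every stopping time below $T\wedge\tau_\delta$, so equivalent norms may be used to define $\tau_\delta$.

**Theorem 2.** *In case (P), let $(v_0,\theta_0)\in D(A)$ and let $X_\epsilon$ be the maximal strong solution of $(S_\epsilon)$. Put $\mathcal E^1_\epsilon(X_\epsilon-X;t)=\infty$ for $t\ge\tau_\epsilon$. For any $\rho>0$, let $\check\tau_\epsilon\le\tau_\epsilon$ be the first time this quantity reaches $\rho$. If $\alpha\epsilon\le1$, then*
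$$
\mathbb E\,\mathcal E^2_0(X;T\wedge\tau_\delta)\le C_\delta,\qquad \mathbb E\,\mathcal E^1_\epsilon(X_\epsilon-X;T\wedge\tau_\delta\wedge\check\tau_\epsilon)\le C_{\delta,\rho}\,\epsilon^2. \tag{3.6}
$$
*If $\epsilon\to0$ and $\alpha=o(\epsilon^{-1})$, then $\check\tau_\epsilon,\tau_\epsilon\to\infty$ and $\mathcal E^1_\epsilon(X_\epsilon-X;T)\to0$ in probability.*

**Remark 3.1.** Theorem 2 is the localised form of [9, Theorem 2], with a better rate. That statement fixes its constant before $\delta$ and asserts the $H^3$ moment bound without stopping. The argument in [9] gives only the stopped bound and a constant depending on $\delta$, and we claim no more. For $\alpha\epsilon>1$, an error bound $C\epsilon^2(1+\alpha^2)$ is trivial, since the error is stopped at $\rho$.

We also recover the rates of [9, Theorems 3 and 4] for the non-regularised system.

**Theorem 3.** *Replace $\mathcal C$ by the identity in $(S_\epsilon)$ only. There is $c_*\in(0,1]$ such that, for $\alpha^2\epsilon\le c_*$, the error bounds $C_\delta\epsilon^2$ and $C_{\delta,\rho}\epsilon^2$ of Theorems 1 and 2 hold with $\epsilon^2$ replaced by $\epsilon^2(1+\alpha^4)$. The convergences in probability hold when $\alpha=o(\epsilon^{-1/2})$.*

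## 4 Preliminary estimates

**Lemma 4.1.** *For $j=0,1,2$ we have $\|T_kv\|_{j+1}\le C\|\phi_k\|_{W^{1,\infty}}\|v\|_j$. The transpose $T_k^*=-RL_k\mathcal C^*$ satisfies $\|T_k^*f\|_1\le Cc_k\|f\|$. Consequently, if $\alpha\epsilon\le1$,*
$$
|\ell_\eta(X,Z)|\le C\|X\|_{1,\eta}\|Z\|_{0,\eta},\qquad \|\alpha\epsilon^2RT_kv\|_j\le Cc_k\|v\|_j\quad(j=0,1,2). \tag{4.1}
$$

*Proof.* Let $k_x=\partial^\gamma K(x-\cdot)$. By skew-symmetry and (3.1),
$$
\partial^\gamma T_kv(x)=(k_x,L_kw)=-(L_kk_x,w)=-(RL_kk_x,v).
$$
Apply Cauchy–Schwarz to the first expression if $j=2$, to the second if $j=1$, and to the third if $j=0$. For $|\gamma|\le j+1$, at most three derivatives fall on $K$. The bound on $T_k^*$ holds because $\mathcal C^*$ maps $L^2$ into $H^3$. Finally, $R$ maps $H^{j+1}$ into $H^j$, which gives (4.1). $\square$

We write $|\cdot|_{p,q}$ for the norm of $L^p_zL^q_{xy}$.

**Lemma 4.2.** *For $X\in\mathbb V$ and any function $f$, whenever the right sides are finite,*
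$$
|f|_{2,4}\le C\|f\|^{1/2}\|f\|_1^{1/2},\qquad |u|_{\infty,2}\le C\|v\|_1,\qquad |X|_{\infty,4}\le Cm(X), \tag{4.2}
$$
$$
\|u\cdot\nabla f\|\le Cm(v)\,m(f). \tag{4.3}
$$

*Proof.* The first bound is Ladyzhenskaya's inequality on horizontal slices. Integration in $z$ gives $|f|_{\infty,q}\le C(|f|_{2,q}+|\partial_zf|_{2,q})$ and $|w|_{\infty,q}\le C|\nabla v|_{2,q}$. These yield the next two bounds. For (4.3), use $\|u\cdot\nabla f\|\le|u|_{\infty,4}|\nabla f|_{2,4}$. $\square$

**Lemma 4.3.** *Let $y,D,c,N$ be nonnegative progressive processes, $M$ a continuous local martingale starting at $0$, and $\tau$ a bounded stopping time. Let $y_0,\kappa,\Lambda$ be constants. Suppose that, almost surely on $[0,\tau]$, all the terms below are finite and*
$$
y(t)+\int_0^tD\le y_0+\int_0^t(cy+N)+M_t,\qquad d\langle M\rangle\le\kappa\,y\,(D+N)\,dt,\qquad\int_0^\tau c\le\Lambda .
$$
*Then $\mathbb E\big[\sup_{[0,\tau]}y+\int_0^\tau D\big]\le C_\Lambda(1+\kappa)I$, where $I=y_0+\mathbb E\int_0^\tau N$.*

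*Proof.* The continuous semimartingale $z=y_0+\int_0^\cdot(cy+N-D)+M$ dominates $y$. With $\gamma=\exp(-\int_0^\cdot c)$, the product rule gives
$$
\gamma(t)z(t)+\int_0^t\gamma D\le y_0+\int_0^tN+\int_0^t\gamma\,dM .
$$
By stopping, we may assume that $z$ and $\langle M\rangle$ are bounded. Taking expectations gives $\mathbb E\int_0^\tau D\le e^\Lambda I$. The Burkholder–Davis–Gundy inequality then gives
$$
\mathbb E\sup z\le e^\Lambda I+Ce^\Lambda\,\mathbb E\Big(\kappa\sup z\int_0^\tau(D+N)\Big)^{1/2}\le\tfrac12\mathbb E\sup z+C_\Lambda(1+\kappa)I .
$$
Monotone convergence removes the stopping. $\square$

## 5 Proof of Theorem 1

### 5.1 Estimate in $L^2$–$H^1$ for the error

Let $Y=X_\epsilon-X$, $\tau=T\wedge\tau_\delta$ and $e=(0,0,1,0)$, the vertical unit field. In Steps 1 to 3 we assume $\alpha\epsilon\le1$.

*Step 1: The residual.* The equation for $X$ reads $d(v,\theta)=F\,dt+\sum_kG_k\,d\beta_k$ in $H$. Here $G_k=P_0(h_k-B_kX)$, and the velocity component of $F$ is
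$$
F^v=P_0\Big[\Delta v+\tfrac12\sum_kL_k^2v-(u-u_s)\cdot\nabla v-gR\theta-\tfrac{\alpha^2\epsilon^2}2\sum_kT_k^*T_kv\Big]. \tag{5.1}
$$
By (4.1) and (4.3), $F\in L^2(0,T;H)$ almost surely, and $\|F^v\|\le C(1+\|v\|_1)\|v\|_2+C\|\theta\|_1$.

We also have $(G_k)\in L^2(0,T;\ell^2(V))$ almost surely. Indeed, let $\Pi_n$ be the spectral projections of $A$. Itô's formula gives
$$
\int_0^T\sum_k\|A^{1/2}\Pi_nG_k\|^2=\Big[\|A^{1/2}\Pi_nX\|^2\Big]_0^T-2\int_0^T(A\Pi_nX,F)_0-2\sum_k\int_0^T(A\Pi_nX,G_k)_0\,d\beta_k .
$$
The right side converges in probability and the left side increases with $n$, which proves the claim. Hence $G_k$ has a lift $\hat G_k\in\mathbb H$, with vertical component $r_k=w(G_k^v)$.

For $\psi\in H^1$ define
$$
\langle r,\psi\rangle=(F^v,R\psi)+((u-u_s)\cdot\nabla w,\psi)+(\nabla w,\nabla\psi).
$$
By (3.1), $d(w,w_Z)=(F^v,Rw_Z)\,dt+\sum_k(r_k,w_Z)\,d\beta_k$. Add $\epsilon^2$ times this identity to (3.2) with $\eta=0$. For $Z\in\mathbb V$ we obtain
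$$
d(X,Z)_\epsilon+\big[a_\epsilon(X,Z)+(u\cdot\nabla X,Z)_\epsilon\big]dt=\epsilon^2\langle r,w_Z\rangle\,dt+\sum_k(h_k-B_kX+r_ke,Z)_\epsilon\,d\beta_k. \tag{5.2}
$$
In particular, $\hat G_k=P_\epsilon(h_k-B_kX+r_ke)$.

We now bound the residual. By (4.2),
$$
|(u\cdot\nabla w,\psi)|=|(u\cdot\nabla\psi,w)|\le|u|_{\infty,4}\|\nabla\psi\|\,|w|_{2,4}\le C\|v\|_1\|v\|_2\|\psi\|_1 .
$$
Moreover $\nabla_H\cdot P_0f=\nabla_H\cdot(f-\bar f)$, and $h_k$ does not depend on $z$. So (4.1) gives $\|r_k\|\le Cc_k\|v\|_2$. Writing $\|\cdot\|_*$ for the norm of $(H^1)'$, we conclude that
$$
\|r\|_*^2+\sum_k\|r_k\|^2\le C(1+\|v\|_1^2)\|v\|_2^2+C\|\theta\|_1^2. \tag{5.3}
$$

*Step 2: The relative energy inequality.* Itô's product rule holds for $(X_\epsilon,X)_\epsilon$. That is, its differential is obtained by taking $Z=X$ in (3.2), taking $Z=X_\epsilon$ in (5.2), and adding the covariation $\sum_k(S_k,\hat G_k)_\epsilon\,dt$.

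To see this, let $X^n$ be the lift of $\Pi_n(v,\theta)$. Then $(X_\epsilon,X^n)_\epsilon$ is a finite sum of products of real semimartingales, so the rule holds for it. Almost surely:

- $X^n\to X$ in $C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$, and $m(X^n-X)\to0$ in $L^4(0,T)$;
- $\Pi_nF\to F$ in $L^2(0,T;H)$;
- the lifts of $(\Pi_nG_k)$ converge to $(\hat G_k)$ in $L^2(0,T;\ell^2(\mathbb H))$.

Since $Rw_\epsilon\in L^2(0,T;L^2)$, all the linear terms converge, the stochastic integrals doing so uniformly in probability. The nonlinear term converges by (4.2), because
$$
|(u_\epsilon\cdot\nabla X_\epsilon,X^n-X)_\epsilon|\le C|u_\epsilon|_{2,4}\,\|\nabla X_\epsilon\|\,m(X^n-X)
$$
and the first two factors belong to $L^4(0,T)$ and $L^2(0,T)$. The same argument with $X$ in place of $X_\epsilon$ gives the energy equality for $\|X\|_{0,\epsilon}^2$.

Now combine these two identities with (3.3), using
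$$
\tfrac12\|Y\|_{0,\epsilon}^2=\tfrac12\|X_\epsilon\|_{0,\epsilon}^2-(X_\epsilon,X)_\epsilon+\tfrac12\|X\|_{0,\epsilon}^2 .
$$
By skew-symmetry, the nonlinear terms add up to
$$
(u_\epsilon\cdot\nabla X_\epsilon,X)_\epsilon+(u\cdot\nabla X,X_\epsilon)_\epsilon=(u_Y\cdot\nabla Y,X)_\epsilon .
$$
The Itô corrections add up to $\frac12\sum_k\|S_k-\hat G_k\|_{0,\epsilon}^2$, and $S_k-\hat G_k=-P_\epsilon(B_kY+r_ke)$. Since $P_\epsilon$ is a contraction,
$$
\begin{aligned}
\tfrac12\|Y(t)\|_{0,\epsilon}^2+\int_0^ta_\epsilon(Y,Y)\le{}&\int_0^t\Big[(u_Y\cdot\nabla Y,X)_\epsilon-\epsilon^2\langle r,w_Y\rangle+\tfrac12\sum_k\|B_kY+r_ke\|_{0,\epsilon}^2\Big]\\
&-\sum_k\int_0^t(B_kY+r_ke,Y)_\epsilon\,d\beta_k .
\end{aligned}\tag{5.4}
$$

*Step 3: The estimate for $\alpha\epsilon\le1$.* Put $y=\|Y\|_{0,\epsilon}^2$ and $D=\|Y\|_{1,\epsilon}^2$. The fields $B_kY$ and $r_ke$ are orthogonal, and the terms $\|L_kY\|_{0,0}^2$ cancel against those in $a_\epsilon$. Hence (4.1) gives
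$$
\tfrac12\sum_k\|B_kY+r_ke\|_{0,\epsilon}^2-a_\epsilon(Y,Y)\le-\|\nabla Y\|_{0,\epsilon}^2+Cy^{1/2}D^{1/2}+\tfrac{\epsilon^2}2\sum_k\|r_k\|^2 .
$$
Next, $\epsilon^2|\langle r,w_Y\rangle|\le\epsilon\|r\|_*D^{1/2}$. For the nonlinear term, we integrate by parts in the horizontal and tracer components and apply (4.2):
$$
\begin{aligned}
|(u_Y\cdot\nabla Y,X)_\epsilon|&\le|u_Y|_{\infty,2}\,|\nabla(v,\theta)|_{2,4}\,|(v_Y,\theta_Y)|_{2,4}+|\epsilon u_Y|_{2,4}\,\|\epsilon\nabla w_Y\|\,|w|_{\infty,4}\\
&\le Cm(X)\,y^{1/4}D^{3/4}.
\end{aligned}
$$
By Young's inequality, (5.4) takes the form of Lemma 4.3 with
$$
y_0=0,\qquad c=C(1+m(X)^4),\qquad N=C\epsilon^2\Big(\|r\|_*^2+\sum_k\|r_k\|^2\Big).
$$
Cauchy–Schwarz gives the bound on the bracket, with $\kappa=C$. On $[0,\tau]$ we have $\int c\le C(T+\delta)$ and $\|X\|_{1,0}\le C_\delta$. So (5.3) yields
$$
\mathbb E\,\mathcal E^0_\epsilon(Y;\tau)\le C_\delta\,\epsilon^2\,\mathbb E\int_0^\tau(1+\|v\|_2^2)\,dt. \tag{5.5}
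$$

*Step 4: The estimate for $\alpha\epsilon>1$.* Here it suffices to bound each solution separately. By (3.1),
$$
P_\epsilon B_kX_\epsilon=P_\epsilon(L_kv_\epsilon,\ \alpha T_kv_\epsilon,\ L_k\theta_\epsilon).
$$
Use this form in (3.3) and drop $P_\epsilon$. The quadratic noise terms, including $\alpha^2\epsilon^2\|T_kv_\epsilon\|^2$, cancel against those in $a_\epsilon$. By Lemma 4.1, Lemma 4.3 then applies to $y=\|X_\epsilon\|_{0,\epsilon}^2$ and $D=\|X_\epsilon\|_{1,\epsilon}^2$, with $c=N=C$ and $\kappa=C\alpha^2\epsilon^2$. Thus $\mathbb E\,\mathcal E^0_\epsilon(X_\epsilon;T)\le C\alpha^2\epsilon^2$.

By the definition of $\tau_\delta$, we also have $\mathcal E^0_\epsilon(X;\tau)\le C_\delta+C\epsilon^2\int_0^\tau\|v\|_2^2$. Together with (5.5), this proves (3.4) for every $\alpha$.

### 5.2 A stability estimate in $H^1$–$H^2$

In this subsection, $X$ and $Y$ denote general processes.

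**Lemma 5.1.** *Let $\alpha\epsilon\le1$. Take $\eta=0$ in case (R), and $\eta\in\{0,\epsilon\}$ in case (P). Let $\tau\le T$ be a stopping time, and let $X$ have the regularity of a strong solution of $(S_0)$. Let $Y$ have paths in $C([0,\tau];D(A^{1/2}))\cap L^2(0,\tau;D(A))$ and a deterministic initial value. In case (R), assume that $Y$ is a strong solution or the difference of two. Suppose that, for $Z\in\mathbb V$,*
$$
\begin{aligned}
d(Y,Z)_\eta+\big[a_\eta(Y,Z)+((u+u_Y)\cdot\nabla Y,Z)_\eta&+(u_Y\cdot\nabla X,Z)_0\big]dt\\
&=(f,Z)_\eta\,dt+\sum_k(f_k-B_kY,Z)_\eta\,d\beta_k .
\end{aligned}\tag{5.6}
$$
*If $\int_0^\tau(m(X)^4+m(Y)^4)\le\Lambda$ almost surely, then*
$$
\mathbb E\,\mathcal E^1_\eta(Y;\tau)\le C_\Lambda\Big(\|Y(0)\|_{1,\eta}^2+\mathbb E\int_0^\tau\mathcal N\Big),\qquad \mathcal N=\|f\|_{0,\eta}^2+\sum_k\|f_k\|_{1,\eta}^2 .
$$

*Proof.* Let $[Y]^2=\|Y\|_{1,\eta}^2+\alpha_\theta\|\theta_Y\|_{L^2(\Gamma_u)}^2$. This is defined on all of $H^1$ and extends the quadratic form of $A$. Let $Y'=(v_Y,0,\theta_Y)$.

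*Step 1: Cancellation of the second-order noise terms.* We claim that
$$
[P_\eta L_kY']^2+(P_\eta L_k^2Y',AY)_\eta\le Cc_k^2\,m(Y)^2. \tag{5.7}
$$
By density, we may take $Y$ to be a finite sum of eigenfunctions, hence smooth. We drop the index $k$, and write $\mathcal O$ for any term bounded by the right side of (5.7).

First we remove the projections. In case (P), $P_\eta$ is a contraction commuting with derivatives. In case (R), put $Q=1-P_0$. If $\psi$ is a horizontal, divergence-free, tangent field on $\mathcal S_H$, then so is the Lie bracket $L\psi-\psi\cdot\nabla\phi$. Hence $QL\psi=Q(\psi\cdot\nabla\phi)$. Applying this to $\bar v_Y$, and then to its bracket, gives
$$
\|QLY'\|_1\le Cc_k\|Y'\|_1,\qquad \|QL^2Y'\|\le Cc_k^2\|Y'\|_1 .
$$
In both cases, the left side of (5.7) is therefore at most
$$
\|\nabla LY'\|^2-(L^2Y',\Delta Y')+\alpha_\theta\|L\theta_Y\|_{L^2(\Gamma_u)}^2+\mathcal O .
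$$

The operator $L$ is skew-symmetric and its commutator with $\nabla$ has order one. Hence $(\nabla L^2Y',\nabla Y')=-\|\nabla LY'\|^2+\mathcal O$, and Green's formula gives
$$
\|\nabla LY'\|^2-(L^2Y',\Delta Y')=-\int_{\partial\mathcal S}L^2Y'\cdot\partial_nY'+\mathcal O. \tag{5.8}
$$
The boundary term vanishes on $\Gamma_b$. On $\Gamma_u$ it equals $-\alpha_\theta\|L\theta_Y\|_{L^2(\Gamma_u)}^2$, which cancels the term above. On $\Gamma_l$ we have $\partial_n\theta_Y=0$, and $\partial_nv_Y$ is parallel to $n$. Since $L$ is tangential and $v_Y\cdot n=0$,
$$
n\cdot L^2v_Y=-2\,Ln\cdot Lv_Y-(L^2n)\cdot v_Y .
$$
So only first derivatives of $v_Y$ occur on $\Gamma_l$. That integral is $\mathcal O$, by the trace inequality $\|\psi\|_{L^2(\partial\mathcal S)}^2\le C\|\psi\|\,\|\psi\|_1$. This proves (5.7).

*Step 2: Energy estimate.* The drift of $Y$ is $-AY+\frac12\sum_kP_\eta L_k^2Y'+P_\eta q$, and its noise coefficients are $P_\eta(q_k-L_kY')$. By (4.1) and (4.3),
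$$
\begin{aligned}
\|q\|_{0,\eta}&\le C\big(1+m(X)+m(Y)\big)\|Y\|_{1,\eta}^{1/2}\|Y\|_{2,\eta}^{1/2}+\|f\|_{0,\eta},\\
\|q_k\|_{1,\eta}&\le Cc_k\|Y\|_{1,\eta}+\|f_k\|_{1,\eta}.
\end{aligned}
$$
Thus the drift lies in $L^2(0,\tau;L^2)$. The noise coefficients lie in $L^2(0,\tau;\ell^2(D(A^{1/2})))$. This is immediate in case (P), and follows from Step 1 of Section 5.1 in case (R).

These are the hypotheses of Itô's formula for $[Y]^2$ in the triple $D(A)\subset D(A^{1/2})\subset L^2$; see [12]. With (5.7) and Young's inequality, it gives
$$
d[Y]^2+\|AY\|_{0,\eta}^2\,dt\le C\big(1+m(X)^4+m(Y)^4\big)[Y]^2dt+C\mathcal N\,dt+dM .
$$
By Cauchy–Schwarz, $d\langle M\rangle\le C[Y]^2(\|AY\|_{0,\eta}^2+\mathcal N)\,dt$. Lemma 4.3 concludes the proof. $\square$

### 5.3 Conclusion

Let $\alpha\epsilon\le1$, and let $X$ again be the strong solution of $(S_0)$. It satisfies (5.6) with zero reference field, $f=0$ and $f_k=h_k$. Hence
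$$
\mathbb E\int_0^{T\wedge\tau_\delta}\|X\|_{2,0}^2\,dt\le C_\delta, \tag{5.9}
$$
and (5.5) becomes the bound $C_\delta\epsilon^2$.

To prove (3.5), let $X^0$ be the strong solution of $(S_0)$ with $\alpha=0$, on the same basis. Its equation does not contain $\epsilon$. By pathwise uniqueness and the Yamada–Watanabe theorem, its law does not depend on $\epsilon$ either.

The difference $X-X^0$ satisfies (5.6) with reference field $X^0$ and with the horizontal forces
$$
f=-\tfrac{\alpha^2\epsilon^2}2\sum_kT_k^*T_kv^0,\qquad f_k=-\alpha\epsilon^2RT_kv^0 .
$$
By Lemma 4.1, $\mathcal N\le C\alpha^2\epsilon^2\|v^0\|_1^2$. Stop when $\mathcal E^1_0(X^0;\cdot)$ reaches a large level $\lambda$, or when $\mathcal E^1_0(X-X^0;\cdot)$ reaches $1$. Lemma 5.1 applies with $\Lambda=\lambda^2+1$, and Markov's inequality gives
$$
\mathbb P\big(\mathcal E^1_0(X;T)>2\lambda+2\big)\le\mathbb P\big(\mathcal E^1_0(X^0;T)\ge\lambda\big)+C_\lambda\alpha^2\epsilon^2 .
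$$
Outside the event on the left, $\tau_\delta>T$ whenever $\delta>(2\lambda+2)^2$. Letting $\alpha\epsilon\to0$ and then $\lambda\to\infty$ proves (3.5).

Finally, for every $s>0$,
$$
\mathbb P\big(\mathcal E^0_\epsilon(X_\epsilon-X;T)>s\big)\le\mathbb P(\tau_\delta\le T)+C_\delta\epsilon^2/s .
$$
Let $\epsilon\to0$ and then $\delta\to\infty$. This proves Theorem 1. $\square$

## 6 Proof of Theorem 2

*Step 1: Estimate in $H^2$–$H^3$ for the primitive equations.* We use difference quotients. On the torus, the operators $J$, $R$, $\mathcal C$ and $P_0$ commute with translations. So $X^h=X(\cdot+h)$ solves (3.2) with the coefficients $\phi_k^h=\phi_k(\cdot+h)$.

The difference $Y=X^h-X$ satisfies (5.6), where $f$ and $f_k$ are the differences of the linear terms for $\phi_k^h$ and $\phi_k$, evaluated at $X^h$. These terms are linear or quadratic in $\phi_k$, and
$$
\|\phi_k^h-\phi_k\|_{W^{1,\infty}}\le C\|\phi_k^h-\phi_k\|_3\le C|h|c_k .
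$$
With Lemma 4.1, this gives $\mathcal N\le C|h|^2(1+\|X\|_{2,0}^2)$. Moreover $m(Y)\le2m(X)$ and $\|Y(0)\|_{1,0}\le C|h|$. Lemma 5.1 and (5.9) yield
$$
\mathbb E\,\mathcal E^1_0(Y;T\wedge\tau_\delta)\le C_\delta|h|^2 .
$$
Divide by $|h|^2$ and let $h\to0$ along each coordinate axis. Fatou's lemma gives the first bound in (3.6).

*Step 2: Estimate in $H^1$–$H^2$ for the error.* Differentiating $u\cdot\nabla v$ and using (4.3) and interpolation, we get
$$
\|u\cdot\nabla v\|_1\le Cm(v)\big(m(v)+m(\nabla v)\big)\le C\|v\|_1\|v\|_3 .
$$
The same bound holds for the tracer term. By (5.1) and Lemma 4.1,
$$
\|F\|_1\le C(1+\|X\|_{1,0})\|X\|_{3,0},\qquad\|G_k\|_2\le Cc_k(1+\|X\|_{3,0}).
$$
Hence $(v,\theta)$ is continuous in $H^2$ by [12], and $dw=w(F^v)\,dt+\sum_kr_k\,d\beta_k$ holds in $L^2$. In particular $\mathcal E^1_\epsilon(X;T)$ is finite. So $\mathcal E^1_\epsilon(X_\epsilon-X;\cdot)$ reaches $\rho$ continuously, strictly before any finite $\tau_\epsilon$.

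Let $Y=X_\epsilon-X$ and $\tau=T\wedge\tau_\delta\wedge\check\tau_\epsilon$. Subtracting the two systems gives (5.6) with $\eta=\epsilon$ and
$$
f=-\big[w(F^v)+(u_\epsilon-u_s)\cdot\nabla w-\Delta w\big]e,\qquad f_k=-r_ke .
$$
The only term not yet estimated is
$$
\|u_\epsilon\cdot\nabla w\|\le\|v_\epsilon\|_{L^6}\|\nabla_Hw\|_{L^3}+\|w_\epsilon\|\,\|\nabla_H\cdot v\|_{L^\infty}\le C\|v_\epsilon\|_1\|v\|_3 .
$$
On $[0,\tau]$ we have $\|X\|_{1,0}+\|v_\epsilon\|_1\le C_{\delta,\rho}$, and therefore $\mathcal N\le C_{\delta,\rho}\epsilon^2(1+\|X\|_{3,0}^2)$. Also $\int_0^\tau(m(X)^4+m(Y)^4)\le\delta+\rho^2$. Lemma 5.1 and Step 1 give the second bound in (3.6).

*Step 3: Convergence in probability.* By Markov's inequality,
$$
\mathbb P(\check\tau_\epsilon\le T)\le\mathbb P(\tau_\delta\le T)+C_{\delta,\rho}\,\epsilon^2/\rho .
$$
By (3.5), the left side tends to zero for every $T$ and $\rho$. This gives all the stated convergences. $\square$

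## 7 Comparison to the non-regularised equations

We prove Theorem 3. Note that $\alpha^2\epsilon\le1$ implies $\alpha\epsilon\le1$, so all the estimates on $X$ remain available.

In the non-regularised system, $B_kX=(L_kv,\alpha L_kw,L_k\theta)$, and $L_kw$ replaces $T_kv$ in $a_\epsilon$. The hydrostatic solution satisfies (5.2) for these operators, with the residuals
$$
\tilde r=r-\tfrac{\alpha^2}2\sum_kL_k(1-\mathcal C^*\mathcal C)L_kw,\qquad\tilde r_k=r_k+\alpha(1-\mathcal C)L_kw .
$$
The additional term in $\tilde r$ is understood in the weak sense.

*Weak solutions.* Inequality (5.4) holds with the same proof. The terms $\|B_kY\|_{0,\epsilon}^2$ cancel exactly, and $(B_kY,Y)_\epsilon=0$. The only new term is
$$
\alpha\epsilon^2\sum_k(L_kw_Y,\tilde r_k)\le CD^{1/2}\,\alpha\epsilon\Big(\sum_k\|\tilde r_k\|^2\Big)^{1/2}.
$$
So Lemma 4.3 applies with
$$
N=C\epsilon^2\Big(\|\tilde r\|_*^2+(1+\alpha^2)\sum_k\|\tilde r_k\|^2\Big)\le C_\delta\,\epsilon^2(1+\alpha^4)(1+\|v\|_2^2).
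$$
By (5.9), the error is at most $C_\delta\epsilon^2(1+\alpha^4)$.

*Strong solutions.* Three new terms appear in the proof of Lemma 5.1. We use $\|w_Y\|_1\le C\|v_Y\|_2$.

1. By (5.8) applied to $w_Y$, the vertical noise and its Itô correction contribute at most $C\alpha^2\epsilon^2\|w_Y\|_1\|w_Y\|_2\le C\alpha^2\epsilon\|Y\|_{2,\epsilon}^2$. The dissipation absorbs this if $c_*$ is small.
2. The cross term between $\alpha L_kw_Y$ and $f_k$ multiplies $\sum_k\|f_k\|_{1,\epsilon}^2$ by $1+\alpha^2$.
3. By skew-symmetry, the new martingale integrand satisfies $\alpha\epsilon^2|(L_kw_Y,w_Y)_{H^1}|\le Cc_k\alpha\epsilon^2\|w_Y\|_1^2\le Cc_k\|Y\|_{1,\epsilon}\|Y\|_{2,\epsilon}$. So $\kappa$ stays bounded.

Finally, $\|\tilde r-r\|\le C\alpha^2\|v\|_3$ and $\|\tilde r_k-r_k\|_1\le Cc_k\alpha\|v\|_3$. Step 2 of Section 6 therefore gives the bound $C_{\delta,\rho}\epsilon^2(1+\alpha^4)$.

In both settings, the convergences in probability follow from (3.5) as before. $\square$
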